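\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,mathrsfs,stmaryrd}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sn}[1]{\llbracket #1\rrbracket}
\numberwithin{equation}{section}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rmk}[defn]{Remark}
\newtheorem*{thm*}{Theorem}

\title{Malliavin differentiability of rough stochastic differential equations by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bugini, Coghi and Nilssen that solutions of rough stochastic differential equations (RSDEs) are Malliavin differentiable, with a derivative that solves the linearized equation. The rough driver need not be geometric.

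The derivative is obtained by changing the sign of the Brownian increments on a short interval. One a priori estimate and weak compactness then replace the existence and stability theory of linear RSDEs.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $B$ be an $m$-dimensional Brownian motion on a complete stochastic basis $(\Omega,\F,\{\F_t\},\mathbb{P})$, and let $\bZ=(Z,\ZZ)$ be a deterministic $\alpha$-H\"older rough path in $\R^n$, $\alpha\in(\frac13,\frac12]$. Our subject is the equation
\begin{equation}\label{eq:RSDE}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t+\beta(X_t)\,d\bZ_t,\qquad X_0=x_0\in\R^d,\quad t\in[0,T].
\end{equation}
Friz, Hocquet and L\^e \cite{FHL21} proved that it is well posed when $b,\sigma\in C^1_b$ and $\beta\in C^3_b$. It describes a diffusion in which a second noise has been frozen, such as the observation in a filtering problem or the common noise of a particle system. To study the density of $X_t$ by Malliavin calculus, one first has to differentiate $X_t$ with respect to $B$.

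This was done by Bugini, Coghi and Nilssen, whose central result \cite[Theorem 4.2]{BCN24} we reprove here.

\begin{thm*}[see Theorem \ref{thm:main}]
Let $b,\sigma\in C^1_b$ and $\beta\in C^3_b$. The components of $X_t$ lie in $\D^{1,p}$ for all $p\ge1$. For $\theta\le t$ one has $\D_\theta X_t=Y^\theta_t$, where $Y^\theta$ is the unique solution on $[\theta,T]$ of
\begin{equation}\label{eq:var}
dY_t=Db(X_t)Y_t\,dt+D\sigma(X_t)Y_t\,dB_t+\big(D\beta(X_t),D^2\beta(X_t)\beta(X_t)\big)Y_t\,d\bZ_t,
\quad Y_\theta=\sigma(X_\theta).
\end{equation}
\end{thm*}

The proof in \cite{BCN24} approximates $\bZ$, which must therefore be geometric, by smooth paths, and applies the classical theorem for SDEs. To pass to the limit, it uses the stability theorem of \cite{FHL21} and develops a theory of linear RSDEs. That theory consists of a priori estimates in weighted norms, a Picard iteration, and a stability theorem in all the data, whose hypotheses are then checked by interpolation.

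We keep $\bZ$ fixed. For a short interval $I=[a,c]$, let $X^I$ be the solution computed from the Brownian path whose increments on $I$ have been reflected, and set
\[
\nabla_IX_t=\frac{(X_t-X^I_t)(B_c-B_a)^\top}{2|I|}.
\]
Reflection preserves the Wiener measure and the filtration, so $X^I$ inherits every bound on $X$. After time $c$ the two processes solve the same equation. Hence $\nabla_IX$ solves a homogeneous linear RSDE \emph{exactly}, and its value at time $c$ tends weakly to $\sigma(X_\theta)$ as $I$ shrinks to $\theta$. An a priori estimate gives weak compactness, and every limit point solves \eqref{eq:var}. This constructs $Y^\theta$. Gaussian integration by parts then identifies it with the Malliavin derivative.

Thus the argument has no Picard iteration, forcing term, weighted norm or interpolation. It uses neither stability theorem, nor the Malliavin differentiability of classical SDEs. From \cite{FHL21} it needs only the well-posedness of \eqref{eq:RSDE}.

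Several ingredients come from earlier work. Proposition \ref{prop:apriori} is the homogeneous case of the a priori estimate \cite[Theorem 3.11]{BCN24}. We prove it in full, by the same principle: L\^e's stochastic sewing \cite{Le20} is applied to the remainder in Davie's expansion \cite{Dav08}. Linearizing the difference of two solutions is a standard device, and the verification in Lemma \ref{lem:lin} parallels \cite[Lemma 3.6]{BCN24}. The closest relative of the reflection is the coupling method of Geiss and Ylinen \cite{GY21}, applied to SDEs by Geiss and Zhou \cite{GZ24}. It detects Malliavin regularity by replacing Brownian increments with independent copies. The quotient $\nabla_I$ is also a Brownian version of the sign-flip gradient for Bernoulli variables \cite{Pri08}. Finally, Lemma \ref{lem:crit} rests on the classical agreement of weak and strong Sobolev derivatives on Wiener space, cf.\ \cite{Sug85}; we prove the case that we need.

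Later work on derivatives of RSDEs relies on the linear theory of \cite{BCN24}. Bugini, Friz and Stannat \cite{BFS24} use it to differentiate with respect to parameters. Dause, Friz and Pieper \cite{DFP26} adapt its estimates to linear equations with jumps. One could instead remove $\bZ$ by a flow transformation \cite{CDFO13}, or lift $(B,Z)$ jointly \cite{DOR15}. These methods require more regularity of $\beta$ and of $\sigma$, respectively; see the introduction of \cite{FHL21}. We do not revisit the further results of \cite{BCN24} on general linear equations, higher derivatives and densities.

Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:linear} contains the linear estimate, and Section \ref{sec:mall} the reflection argument. The sewing estimate is proved in the appendix.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}

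We set $\delta Y_{s,t}=Y_t-Y_s$ and $\delta\Xi_{s,u,t}=\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}$. Whenever times $s<t$ appear, $h$ stands for $t-s$. Repeated indices are summed, and $\sigma^k,\beta^j$ are the columns of $\sigma,\beta$. A function is in $C^k_b$ if it and its first $k$ derivatives are continuous and bounded. We always assume $b,\sigma\in C^1_b$ and $\beta\in C^3_b$.

Unless stated otherwise, $p\in[2,\infty)$. We write $\E_s=\E(\,\cdot\,|\F_s)$ and
\[
\|\xi|\F_s\|_p=(\E_s|\xi|^p)^{1/p},\qquad
\sn{\xi}_{s,t}=h^{-1/2}\|\xi\|_p+h^{-1}\|\E_s\xi\|_p .
\]
Inequalities between random variables hold almost surely. The constants hidden in $\lesssim$ are deterministic. They may depend on $p$ and on the data of the equation, but not on time variables or intervals. The arrow $\rightharpoonup$ means weak convergence in $L^2(\Omega)$.

\subsection{Rough paths}

That $\bZ$ is an $\alpha$-H\"older rough path means that
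\begin{equation}\label{eq:chen}
|\delta Z_{s,t}|\lesssim h^\alpha,\qquad|\ZZ_{s,t}|\lesssim h^{2\alpha},\qquad
\delta\ZZ^{ij}_{s,u,t}=\delta Z^i_{s,u}\,\delta Z^j_{u,t}.
\end{equation}
Since $\alpha\in(\frac13,\frac12]$, we have
\begin{equation}\label{eq:exp}
0<3\alpha-1\le2\alpha-\tfrac12\le\alpha .
\end{equation}

\subsection{Malliavin calculus}

We use two standard facts from \cite{Nua06}. The derivative $\D$ is a closed operator from $\D^{1,2}\subset L^2(\Omega)$ to $L^2([0,T]\times\Omega;\R^m)$. Moreover, by \cite[Proposition 1.5.5]{Nua06},
\begin{equation}\label{eq:upgrade}
F\in\D^{1,2}\cap L^p(\Omega)\ \text{ and }\ \D F\in L^p(\Omega;L^2([0,T];\R^m))
\quad\Longrightarrow\quad F\in\D^{1,p}.
\end{equation}
For real $F$ we regard $\D_\theta F$ as a row vector.

\subsection{Rough stochastic analysis}

The following is \cite[Theorem 4.6]{FHL21}, in the formulation recalled in \cite[Section 2.4]{BCN24}.

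\begin{thm}\label{thm:FHL}
Equation \eqref{eq:RSDE} has a unique solution $X$ in the $L^{p,\infty}$ sense of \cite{FHL21}, the same for every $p$. It is continuous and adapted, and its remainder
\[
X^\natural_{s,t}=\delta X_{s,t}-\int_s^tb(X_r)\,dr-\int_s^t\sigma(X_r)\,dB_r
-\beta^j(X_s)\,\delta Z^j_{s,t}-(D\beta^j\beta^i)(X_s)\,\ZZ^{ij}_{s,t}
\]
satisfies, for every $p$,
\begin{equation}\label{eq:davie}
\|X^\natural_{s,t}|\F_s\|_p\lesssim h^{2\alpha},\qquad|\E_sX^\natural_{s,t}|\lesssim h^{3\alpha}.
\end{equation}
\end{thm}

The coefficients are bounded, so \eqref{eq:davie} and the conditional Burkholder--Davis--Gundy (BDG) inequality give $\|\delta X_{s,t}|\F_s\|_p\lesssim h^\alpha$. Freezing $\sigma$ at time $s$ therefore costs $h^{\alpha+1/2}\lesssim h^{2\alpha}$, and
\begin{equation}\label{eq:first}
\delta X_{s,t}=\beta^j(X_s)\,\delta Z^j_{s,t}+\sigma(X_s)\,\delta B_{s,t}+R_{s,t},
\qquad\|R_{s,t}|\F_s\|_p\lesssim h^{2\alpha}.
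\end{equation}

Of the stochastic sewing lemma \cite{Le20} we need only the following estimate, proved in Appendix \ref{app}.

\begin{lemma}\label{lem:sew}
Let $\eps>0$. For $s<t$ in a subinterval of $[0,T]$, let $\Xi_{s,t}$ be $\F_t$-measurable, with $\sup_{s<t}h^{-\eps}\sn{\Xi_{s,t}}_{s,t}<\infty$. If $\sn{\delta\Xi_{s,u,t}}_{s,t}\le\Gamma h^\eps$ for all $s<u<t$, then $\sn{\Xi_{s,t}}_{s,t}\le C\Gamma h^\eps$, where $C=C(p,\eps,T)$.
\end{lemma}

\section{Linear rough stochastic differential equations}\label{sec:linear}

Let $G,S^k,f^j,f^{ij}$ be bounded, continuous, adapted processes on $[c,T]$ with values in $\R^{d\times d}$. We call them \emph{admissible} if, for every $p$,
\begin{equation}\label{eq:adm}
\|\delta f^j_{s,t}|\F_s\|_p+\|\delta f^{ij}_{s,t}|\F_s\|_p\lesssim h^\alpha,\qquad
|\E_s\delta f^j_{s,t}-f^{ij}_s\delta Z^i_{s,t}|\lesssim h^{2\alpha}.
\end{equation}
Thus $f'=(f^{ij})$ is the Gubinelli derivative of $f=(f^j)$. For such coefficients we consider
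\begin{equation}\label{eq:lin}
dY_t=G_tY_t\,dt+S^k_tY_t\,dB^k_t+(f_t,f'_t)Y_t\,d\bZ_t,\qquad t\in[c,T],
\end{equation}
where $Y$ takes values in $\R^d$ or $\R^{d\times m}$. Put
\[
g^{ij}=f^{ij}+f^jf^i,\qquad A_{s,t}=f^j_s\,\delta Z^j_{s,t}+g^{ij}_s\,\ZZ^{ij}_{s,t}.
\]
The notion of solution is that of \cite[Definition 3.7]{BCN24}.

\begin{defn}\label{def:sol}
A continuous adapted process $Y$ with $\sup_t\|Y_t\|_p<\infty$ is an $L^p$-solution of \eqref{eq:lin} if
\[
Y^\natural_{s,t}=\delta Y_{s,t}-\int_s^tG_rY_r\,dr-\int_s^tS^k_rY_r\,dB^k_r-A_{s,t}Y_s
\]
satisfies $\sup_{s<t}h^{-\eps}\sn{Y^\natural_{s,t}}_{s,t}<\infty$ for some exponent $\eps>0$. Decreasing $\eps$ if necessary, we always take $\eps\le3\alpha-1$.
\end{defn}

\begin{prop}[A priori estimate]\label{prop:apriori}
Every $L^p$-solution with exponent $\eps$ satisfies
\[
\|Y_t\|_p+h^{-\alpha}\|\delta Y_{s,t}\|_p+h^{-\eps}\sn{Y^\natural_{s,t}}_{s,t}\le C\|Y_c\|_p,
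\qquad c\le s<t\le T.
\]
Here $C$ depends only on $p,\eps,\alpha,T,\bZ$, the dimensions, the bounds on the coefficients and the constants in \eqref{eq:adm}. In particular, by linearity, a solution is determined by its initial value.
\end{prop}

\begin{proof}
We first work on a subinterval $[a,a+\ell]$. Let $y$ and $\rho$ be the suprema of $\|Y_t\|_p$ and $h^{-\eps}\sn{Y^\natural_{s,t}}_{s,t}$ over it; both are finite. Take $s<u<t$ in this interval and set $Q_{s,u}=\delta Y_{s,u}-A_{s,u}Y_s$. This is the sum of a Lebesgue integral, an It\^o integral and $Y^\natural_{s,u}$, so the BDG inequality gives
\begin{equation}\label{eq:Q}
\sn{Q_{s,u}}_{s,t}\le\sn{Q_{s,u}}_{s,u}\lesssim y+\rho\ell^\eps .
\end{equation}
The integrals are additive and $Y_u=Y_s+A_{s,u}Y_s+Q_{s,u}$. Therefore
\begin{equation}\label{eq:split}
\delta Y^\natural_{s,u,t}=\Delta\,Y_s+A_{u,t}Q_{s,u},\qquad
\Delta=A_{s,u}+A_{u,t}+A_{u,t}A_{s,u}-A_{s,t}.
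\end{equation}
To bound the two terms, note that \eqref{eq:adm} implies, for $s\le v\le w\le t$,
\begin{equation}\label{eq:A}
|A_{v,w}|\lesssim h^\alpha,\qquad\|A_{v,w}-f^j_s\delta Z^j_{v,w}\,|\F_s\|_p\lesssim h^{2\alpha}.
\end{equation}

By Chen's relation \eqref{eq:chen} and the definition of $g$,
\[
\Delta=\big(\delta f^j_{s,u}-f^{ij}_s\delta Z^i_{s,u}\big)\delta Z^j_{u,t}
+\delta g^{ij}_{s,u}\,\ZZ^{ij}_{u,t}
+\big(A_{u,t}A_{s,u}-f^j_s\delta Z^j_{u,t}\,f^i_s\delta Z^i_{s,u}\big).
\]
By \eqref{eq:adm} and \eqref{eq:A}, the last two summands have conditional $L^p$-norm $\lesssim h^{3\alpha}$. Applying \eqref{eq:adm} to the first, we get $\|\Delta|\F_s\|_p\lesssim h^{2\alpha}$ and $|\E_s\Delta|\lesssim h^{3\alpha}$. As $Y_s$ is $\F_s$-measurable, \eqref{eq:exp} gives $\sn{\Delta\,Y_s}_{s,t}\lesssim h^\eps y$.

For the second term in \eqref{eq:split}, \eqref{eq:A} and the conditional Cauchy--Schwarz inequality give
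\[
\|A_{u,t}Q_{s,u}\|_p\lesssim h^\alpha\|Q_{s,u}\|_p,\qquad
\|\E_s(A_{u,t}Q_{s,u})\|_p\lesssim h^\alpha\|\E_sQ_{s,u}\|_p+h^{2\alpha}\|Q_{s,u}\|_p .
\]
Hence $\sn{A_{u,t}Q_{s,u}}_{s,t}\lesssim h^\eps\sn{Q_{s,u}}_{s,t}$, again by \eqref{eq:exp}.

Together with \eqref{eq:Q}, this shows $\sn{\delta Y^\natural_{s,u,t}}_{s,t}\lesssim h^\eps(y+\rho\ell^\eps)$. Lemma \ref{lem:sew} yields $\rho\lesssim y+\rho\ell^\eps$, so $\rho\lesssim y$ for small $\ell$. Now \eqref{eq:Q} and \eqref{eq:A} give $\|\delta Y_{s,t}\|_p\lesssim h^\alpha y$. Thus $y\le\|Y_a\|_p+C\ell^\alpha y$, and $y\le2\|Y_a\|_p$ whenever $\ell\le\ell_0$, where $\ell_0>0$ depends only on the stated quantities.

Iterating over consecutive intervals gives $\sup_t\|Y_t\|_p\lesssim\|Y_c\|_p$. The other two bounds follow from the preceding estimates if $h\le\ell_0$, and directly from this one if $h>\ell_0$.
\end{proof}

\begin{rmk}
A solution also satisfies \eqref{eq:lin} in integral form. Indeed, expand $\delta(fY)_{s,t}=\delta f_{s,t}Y_s+f_s\delta Y_{s,t}+\delta f_{s,t}\delta Y_{s,t}$, and likewise for $gY$. The estimates above give
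\[
\|\delta(fY)_{s,t}\|_p+\|\delta(gY)_{s,t}\|_p\lesssim h^\alpha,\qquad
\|\E_s\delta(f^jY)_{s,t}-g^{ij}_sY_s\delta Z^i_{s,t}\|_p\lesssim h^{2\alpha}.
\]
So $(fY,gY)$ is a stochastic controlled rough path. The bound on $Y^\natural$ in Definition \ref{def:sol} is the one that defines its rough stochastic integral \cite[Theorem 3.4]{FHL21}.
\end{rmk}

We next show that the difference of two solutions of \eqref{eq:RSDE} satisfies such an equation. For $\varphi\in C^1(\R^d;\R^d)$ put $\varphi[x,\bar x]=\int_0^1D\varphi(\bar x+\lambda(x-\bar x))\,d\lambda$, so that
\begin{equation}\label{eq:mvt}
\varphi(x)-\varphi(\bar x)=\varphi[x,\bar x](x-\bar x).
\end{equation}
Let $L^i$ be differentiation along the vector field $(\beta^i(x),\beta^i(\bar x))$ on $\R^{2d}$.

\begin{lemma}[Linearization]\label{lem:lin}
Let $\bar X$ be a continuous adapted process that satisfies \eqref{eq:davie} on $[c,T]$ with the same constants as $X$. Then
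\begin{equation}\label{eq:coef}
G=b[X,\bar X],\quad S^k=\sigma^k[X,\bar X],\quad f^j=\beta^j[X,\bar X],\quad
f^{ij}=\big(L^i\beta^j[\cdot,\cdot]\big)(X,\bar X)
\end{equation}
are admissible, with constants independent of $c$ and $\bar X$. For these coefficients, the remainder of $Y=X-\bar X$ is $Y^\natural=X^\natural-\bar X^\natural$. If $\bar X=X$, they are the coefficients of \eqref{eq:var}.
\end{lemma}

\begin{proof}
The coefficients are bounded continuous functions of $V=(X,\bar X)$. Moreover, $\beta^j[\cdot,\cdot]\in C^2_b$ and $L^i\beta^j[\cdot,\cdot]\in C^1_b$. Since \eqref{eq:first} holds for both processes,
\[
\|\delta V_{s,t}|\F_s\|_p\lesssim h^\alpha,\qquad
\big|\E_s\delta V_{s,t}-(\beta^i(X_s),\beta^i(\bar X_s))\,\delta Z^i_{s,t}\big|\lesssim h^{2\alpha}.
\]
The first bound in \eqref{eq:adm} follows by Lipschitz continuity. The second follows by expanding $\beta^j[\cdot,\cdot]$ to first order at $V_s$, with error $O(|\delta V_{s,t}|^2)$.

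Applying $L^i$ to \eqref{eq:mvt} with $\varphi=\beta^j$ gives
\[
(D\beta^j\beta^i)(X)-(D\beta^j\beta^i)(\bar X)=f^{ij}Y+f^j\big(\beta^i(X)-\beta^i(\bar X)\big)=g^{ij}Y.
\]
Together with \eqref{eq:mvt} for $b,\sigma^k,\beta^j$, this proves $Y^\natural=X^\natural-\bar X^\natural$. Finally, on the diagonal $x=\bar x$ we have $\varphi[\cdot,\cdot]=D\varphi$ and $L^i\beta^j[\cdot,\cdot]=D^2\beta^j\beta^i$.
\end{proof}

\section{Malliavin differentiability of the solutions}\label{sec:mall}

We may assume that $\Omega$ is the Wiener space, $B$ the coordinate process and $\{\F_t\}$ its augmented filtration. Indeed, enlarging the filtration while keeping $B$ a Brownian motion does not change conditional expectations of functionals of $B$. Solutions on Wiener space, evaluated at $B$, are therefore solutions on the original basis. By Theorem \ref{thm:FHL} and Proposition \ref{prop:apriori}, they are the only ones.

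For $I=[a,c]\subset[0,T]$, write $\delta B_I=\delta B_{a,c}$ and define the reflection
\[
(\tau_I\omega)_t=\omega_t-2(\omega_{t\wedge c}-\omega_{t\wedge a}).
\]
For a random variable or column vector $F$, set
\[
F^I=F\circ\tau_I,\qquad\nabla_IF=\frac{(F-F^I)\,\delta B_I^\top}{2|I|}.
\]
The map $\tau_I$ is an involution that preserves $\mathbb{P}$ and each $\F_s$, so $(\E_sF)^I=\E_s(F^I)$. It fixes $\F_a$-measurable variables and changes the sign of the increments of $B$ inside $I$. It also fixes the increments after $c$, so it commutes with It\^o integration over subintervals of $[c,T]$. Consequently,
\begin{equation}\label{eq:refl}
X^I\text{ satisfies \eqref{eq:davie} on $[c,T]$ with the same constants as }X.
\end{equation}

Let $\pi_N$ be the partition of $[0,T]$ into $2^N$ equal intervals. For $\theta\in[0,T)$, let $I_N(\theta)=[a_N,c_N]$ be its interval with $a_N\le\theta<c_N$. The next lemma is a general fact about Wiener functionals.

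\begin{lemma}\label{lem:crit}
Let $F\in L^2(\Omega)$ satisfy $\sup_I\|\nabla_IF\|_2<\infty$. Suppose that $\nabla_{I_N(\theta)}F\rightharpoonup H_\theta$ for almost every $\theta$. Then $F\in\D^{1,2}$ and $\D F=H$.
\end{lemma}

\begin{proof}
The map $\theta\mapsto H_\theta$ is a bounded weak limit of step functions with values in the separable space $L^2(\Omega;\R^m)$. It therefore defines an element of $L^2([0,T]\times\Omega;\R^m)$.

Fix $M\ge1$ and $J\in\pi_M$. Let $P$ be a polynomial in the increments of $B$ along $\pi_M$, and let $\partial_JP$ be its gradient in the variable $\delta B_J$. Thus $\D_\theta P=\partial_JP$ for $\theta\in J$. For $I\subset J$, the invariance of $\mathbb{P}$ under $\tau_I$ gives
\[
|I|\,\E[P\,\nabla_IF]=\E\big[F\,\tfrac12(P+P^I)\,\delta B_I^\top\big].
\]
The reflection replaces $\delta B_J$ by $\delta B_J-2\delta B_I$ and fixes the other variables of $P$. Hence
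\[
\tfrac12(P+P^I)=P-\partial_JP\,\delta B_I+e_I,\qquad\|e_I\|_4\le C_P|I|.
\]
Sum over the intervals $I\in\pi_N$ contained in $J$ and let $N\to\infty$. We have $\sum_I\delta B_I\delta B_I^\top\to|J|\,\mathrm{Id}$ in $L^4$ and $\sum_I\|e_I\delta B_I\|_2\to0$. Using dominated convergence on the left, we obtain
\begin{equation}\label{eq:ibp}
\int_J\E[PH_\theta]\,d\theta=\E\big[F\big(P\,\delta B_J^\top-|J|\,\partial_JP\big)\big].
\end{equation}

Let $F_M$ be the orthogonal projection of $F$ onto the polynomials of degree at most $M$ in the increments along $\pi_M$. By finite-dimensional Gaussian integration by parts, \eqref{eq:ibp} also holds with $(F_M,\D F_M)$ in place of $(F,H)$. If $\deg P<M$, the two right-hand sides coincide. So $\D F_M$ is the orthogonal projection of $H$ onto the span of the processes $P\,\mathbf 1_J\,v^\top$, where $\deg P<M$, $J\in\pi_M$ and $v\in\R^m$; note that $\D F_M$ lies in this span.

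Both families of subspaces increase with $M$ and have dense union. Hence $F_M\to F$ and $\D F_M\to H$ in $L^2$, and the claim follows because $\D$ is closed.
\end{proof}

\begin{thm}\label{thm:main}
Let $\bZ$ be an $\alpha$-H\"older rough path, $\alpha\in(\frac13,\frac12]$, not necessarily geometric. Let $b,\sigma\in C^1_b$ and $\beta\in C^3_b$, and let $X$ solve \eqref{eq:RSDE}. For every $\theta\in[0,T]$, equation \eqref{eq:var} has a unique $L^2$-solution $Y^\theta$ with values in $\R^{d\times m}$, and it is an $L^p$-solution for every $p\ge2$. For every $t\in[0,T]$,
\[
X^i_t\in\bigcap_{p\ge1}\D^{1,p},\qquad i=1,\dots,d,
\]
and, for almost every $\theta$, almost surely,
\[
\D_\theta X_t=\begin{cases}Y^\theta_t&\text{if }\theta\le t,\\0&\text{if }\theta>t.\end{cases}
\]
\end{thm}

\begin{proof}
Uniqueness of $Y^\theta$ follows from Lemma \ref{lem:lin} and Proposition \ref{prop:apriori}. From now on $\eps=3\alpha-1$.

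\smallskip
\emph{Step 1. (Uniform bounds)} Let $I=[a,c]$. By \eqref{eq:refl} and Lemma \ref{lem:lin}, the process $X-X^I$ solves \eqref{eq:lin} on $[c,T]$ with the coefficients \eqref{eq:coef} for $\bar X=X^I$. By \eqref{eq:davie} and \eqref{eq:exp}, it is an $L^p$-solution with exponent $\eps$ for every $p$. The same is true of $\nabla_IX$, because $\delta B_I$ is $\F_c$-measurable and has all moments.

Lemma \ref{lem:local} below bounds both processes up to time $c$, and Proposition \ref{prop:apriori} propagates the bounds. Thus, uniformly in $I$,
\begin{align}
\|X_t-X^I_t\|_p&\lesssim|I|^{1/2},&\|\nabla_IX_t\|_p&\lesssim1,&&0\le t\le T,\label{eq:b1}\\
\|\delta(\nabla_IX)_{s,t}\|_p&\lesssim h^\alpha,&\sn{(\nabla_IX)^\natural_{s,t}}_{s,t}&\lesssim h^\eps,&&c\le s<t\le T.\label{eq:b2}
\end{align}

\smallskip
\emph{Step 2. (The weak limit)} Recall that $L^p$-bounds are preserved by weak limits in $L^2$. We also use the following elementary fact:
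\begin{equation}\label{eq:prod}
\xi_N\rightharpoonup\xi,\quad\eta_N\to\eta\text{ in probability},\quad\sup_N\|\eta_N\|_\infty<\infty
\quad\Longrightarrow\quad\eta_N\xi_N\rightharpoonup\eta\xi .
\end{equation}
The case $\theta=T$ being trivial, fix $\theta<T$. Write $I_N=I_N(\theta)=[a_N,c_N]$ and set
\[
U^N_t=\nabla_{I_N}X_{t\vee c_N},\qquad t\in[\theta,T].
\]
By \eqref{eq:b1} and \eqref{eq:b2}, these processes are uniformly bounded and uniformly $\alpha$-H\"older in every $L^p$. A diagonal argument over rational times shows that every subsequence has a further subsequence along which $U^N_t\rightharpoonup Y_t$ for all $t\in[\theta,T]$.

By Lemma \ref{lem:local}, $Y_\theta=\sigma(X_\theta)$. For $t>\theta$, the variable $U^N_t$ is $\F_t$-measurable once $c_N\le t$, so $Y$ is adapted. It inherits the $L^p$-bounds and the H\"older bounds, so Kolmogorov's criterion lets us take it continuous.

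We claim that $Y$ solves \eqref{eq:var}. The coefficients of the equation for $U^N$ are fixed bounded continuous functions of $(X,X^{I_N})$. By \eqref{eq:b1}, they converge in probability at each time to the coefficients of \eqref{eq:var}. Let $\theta<s<t$, and take $N$ so large that $c_N\le s$. By \eqref{eq:prod}, the rough term in $(U^N)^\natural_{s,t}$ converges weakly, and so do the two integrands at each time. By dominated convergence, the integrands converge weakly in $L^2([s,t]\times\Omega)$.

The Lebesgue integral, the It\^o integral and $\E_s$ are bounded linear maps, hence weakly continuous. Therefore
\[
(U^N)^\natural_{s,t}\rightharpoonup Y^\natural_{s,t},\qquad
\E_s(U^N)^\natural_{s,t}\rightharpoonup\E_sY^\natural_{s,t},
\]
where $Y^\natural$ is the remainder for \eqref{eq:var}. Now \eqref{eq:b2} gives $\sn{Y^\natural_{s,t}}_{s,t}\lesssim h^\eps$. This bound extends to $s=\theta$, because $s\mapsto Y^\natural_{s,t}$ is continuous in $L^p$ and $\|\E_\theta Y^\natural_{s,t}\|_p\le\|\E_sY^\natural_{s,t}\|_p$.

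So $Y^\theta:=Y$ is an $L^p$-solution of \eqref{eq:var} for every $p$. By uniqueness it does not depend on the subsequence, and
\begin{equation}\label{eq:limit}
\nabla_{I_N(\theta)}X_t\rightharpoonup Y^\theta_t\qquad\text{whenever }\theta<t.
\end{equation}

\smallskip
\emph{Step 3. (Conclusion)} Fix $t$. If $t<\theta<T$, then $\nabla_{I_N(\theta)}X_t=0$ for large $N$, since $X_t$ is $\F_t$-measurable. In view of \eqref{eq:b1} and \eqref{eq:limit}, Lemma \ref{lem:crit} applies to each $X^i_t$. It gives $X^i_t\in\D^{1,2}$ and the formula for $\D X_t$. Finally, $X_t\in L^p$, and $\sup_{\theta<t}\|Y^\theta_t\|_p<\infty$ by \eqref{eq:b1} and \eqref{eq:limit}. Hence \eqref{eq:upgrade} gives $X^i_t\in\D^{1,p}$ for all $p\ge2$, and so for all $p\ge1$.
\end{proof}

It remains to compute the effect of a reflection up to the end of its interval.

\begin{lemma}\label{lem:local}
For $I=[a,c]$ and $t\le c$, we have $\|X_t-X^I_t\|_p\lesssim|I|^{1/2}$ and $\|\nabla_IX_t\|_p\lesssim1$. Moreover, $\nabla_{I_N(\theta)}X_{c_N}\rightharpoonup\sigma(X_\theta)$ for every $\theta\in[0,T)$.
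\end{lemma}

\begin{proof}
For $t\le a$ we have $X_t=X^I_t$. For $t\in I$, write \eqref{eq:first} on $[a,t]$ and subtract its reflection. The rough term is $\F_a$-measurable and cancels:
\[
X_t-X^I_t=2\sigma(X_a)\,\delta B_{a,t}+R_{a,t}-R^I_{a,t}.
\]
As $2\alpha>\frac12$, this gives the first bound, and H\"older's inequality gives the second. At $t=c$ we also obtain
\[
\big\|\nabla_IX_c-\sigma(X_a)(\mathrm{Id}+\zeta_I)\big\|_2\lesssim|I|^{2\alpha-1/2},
\qquad\zeta_I=|I|^{-1}\delta B_I\delta B_I^\top-\mathrm{Id}.
\]
The matrix $\zeta_I$ is $\F_c$-measurable, its law does not depend on $I$, and $\E_a\zeta_I=0$. Thus, for any $\xi\in L^2(\Omega)$,
\[
|\E[\xi\zeta_I]|=|\E[(\E_c\xi-\E_a\xi)\zeta_I]|\lesssim\|\E_c\xi-\E_a\xi\|_2 .
\]
The right-hand side tends to zero as $a,c\to\theta$, since square-integrable Brownian martingales are continuous in $L^2$. So $\zeta_{I_N(\theta)}\rightharpoonup0$, and the last claim follows from \eqref{eq:prod} and the continuity of $X$.
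\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:sew}}\label{app}

We follow the dyadic argument of \cite{Le20}. Divide $[s,t]$ into $2^N$ equal intervals $[t_i,t_{i+1}]$. Suppose that each $\xi_i$ is $\F_{t_{i+1}}$-measurable and satisfies $\sn{\xi_i}_{t_i,t_{i+1}}\le\kappa$. By the inequalities of Burkholder and Minkowski,
\[
\sum_i\|\E_{t_i}\xi_i\|_p\le\kappa h,\qquad
\Big\|\sum_i(\xi_i-\E_{t_i}\xi_i)\Big\|_p\lesssim\Big(\sum_i\|\xi_i\|_p^2\Big)^{1/2}\le\kappa h^{1/2}.
\]
Hence $\sn{\sum_i\xi_i}_{s,t}\lesssim\kappa$, uniformly in $N$.

Put $\Sigma_N=\sum_i\Xi_{t_i,t_{i+1}}$. Taking $\xi_i=\Xi_{t_i,t_{i+1}}$ shows that $\sn{\Sigma_N}_{s,t}\to0$. Taking $\xi_i=\delta\Xi_{t_i,u_i,t_{i+1}}$, with $u_i$ the midpoint, gives $\sn{\Sigma_N-\Sigma_{N+1}}_{s,t}\lesssim\Gamma h^\eps2^{-N\eps}$. Since $\Sigma_0=\Xi_{s,t}$, summing over $N$ proves the lemma. \qed

\end{document}
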